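\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{When full group $C^*$-algebras have real rank zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22D25, 46L05}

\begin{document}

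\begin{abstract}
It has been asked whether the full $C^*$-algebra of a discrete group can have real rank zero without the group being locally finite. We show that this cannot happen for a group containing a non-abelian free subgroup, for a linear group, or for a non-amenable group with the Haagerup property. For groups with the Haagerup property we prove more: no non-zero projection lies in the kernel of the regular representation. Their full $C^*$-algebras are therefore stably finite, and have no non-trivial projections in the torsion free case. For amenable groups, we show that real rank zero forces characters to be determined by their values on torsion elements, and solvable normal subgroups of any Hirsch length to be locally finite.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a discrete group. There are two familiar sources of projections in the full group $C^*$-algebra $C^*(G)$. A finite subgroup contributes its average. An infinite subgroup with property (T) contributes its Kazhdan projection \cite{AW}, which is non-zero but is killed by the regular representation. The full $C^*$-algebra of a free group has no projections other than $0$ and $1$ \cite{Cohen,Choi}. At the other extreme, the $C^*$-algebra of a locally finite group has so many projections that it has real rank zero.

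Strengthening a conjecture of Effros about AF-algebras, Moutzouris \cite[Conj. 1.1]{Mou} conjectured that no other amenable group has this last property. The same paper points out that the question was also unanswered for full $C^*$-algebras of non-amenable groups. We state it in that generality.

\begin{conjecture}\label{conjecture}
If the full $C^*$-algebra of a discrete group $G$ has real rank zero, then $G$ is locally finite.
\end{conjecture}

Reduced $C^*$-algebras behave differently. By a theorem of Dykema and R{\o}rdam \cite[Ex. 2.4]{DR}, the reduced $C^*$-algebra of the free product of all finite cyclic groups has real rank zero. Earlier work establishes Conjecture \ref{conjecture} for the following groups:
\begin{itemize}
\item Nilpotent groups (Kaniuth \cite{Kaniuth}).
\item Finitely generated elementary amenable groups (Scarparo \cite[Thm. 2.3]{Scarparo}).
\item Amenable groups that are virtually torsion free, countable and virtually solvable, or locally nilpotent, and amenable groups with an elementary amenable normal subgroup of finite, non-zero Hirsch length (Moutzouris \cite{Mou}).
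\end{itemize}
All of these groups are amenable. A non-amenable group can sometimes be handled by passing to an amenable quotient, or by computing the traces of the projections in $C^*_r(G)$ from the Baum--Connes conjecture. The second route is closed in general, because such traces can take any value in $(0,1)$ \cite{OAI,Yu}. Nor does an inclusion such as $C^*(F_2)\subset C^*(G)$ help directly, because real rank zero does not pass to subalgebras.

Our main result gives three obstructions that apply to arbitrary discrete groups. The terminology is recalled in Section \ref{sec_groups}.

\begin{theorem}\label{main-theorem}
Let $G$ be any discrete group for which $C^*(G)$ has real rank zero.
\begin{enumerate}[label=\roman*.]
\item $G$ has no non-abelian free subgroup. More generally, every subgroup of $G$ that acts properly on a space with walls is amenable.
\item Every quotient of $G$ with the Haagerup property is amenable.
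\item $H^1(G,\rho)=0$ for every non-amenable orthogonal representation $\rho$ of $G$.
\end{enumerate}
\end{theorem}

For amenable groups we obtain a necessary condition in terms of characters.

\begin{theorem}\label{amenable-theorem}
Let $G$ be an amenable group for which $C^*(G)$ has real rank zero.
\begin{enumerate}[label=\roman*.]
\item Two characters of $G$ that agree on all torsion elements are equal.
\item Every normal subgroup of $G$ is generated by torsion elements, and every coset of a normal subgroup of finite index contains a torsion element.
\item Every generalized radical subnormal subgroup of $G$ is locally finite.
\end{enumerate}
\end{theorem}

Generalized radical groups include the elementary amenable groups of finite Hirsch length, so (iii) contains \cite[Thm. 1.2]{Mou}. They also include all virtually solvable groups and all locally nilpotent groups, whatever their Hirsch length. The two theorems have the following consequences.

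\begin{corollary}\label{cor_classes}
Let $G$ be a linear group over an arbitrary field. Then $C^*(G)$ has real rank zero if and only if $G$ is locally finite. Moreover, $C^*(G)$ does not have real rank zero if $G$ is a countable group with non-zero first $\ell^2$-Betti number, or if $G=A\wr H$ with $A$ non-trivial and $H$ non-amenable.
\end{corollary}

The last two classes contain many periodic groups (see for instance \cite{Osin}), to which the statement about free subgroups does not apply.

Part (ii) of Theorem \ref{main-theorem} can be deduced from the $K$-amenability theorem of Higson and Kasparov \cite{HK}, which shows that a projection killed by the regular representation has zero class in $K_0$. We prove that such a projection is itself zero.

\begin{theorem}\label{haagerup-theorem}
Let $G$ be a discrete group with the Haagerup property. Then the kernel of $M_n(C^*(G))\rightarrow M_n(C^*_r(G))$ contains no non-zero projection, for any $n$. Consequently $C^*(G)$ is stably finite, and if $G$ is torsion free then $0$ and $1$ are the only projections in $C^*(G)$.
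\end{theorem}

This extends the theorem of Cohen and Choi from free groups to all torsion free groups with the Haagerup property. The question of which full group $C^*$-algebras are finite is discussed in \cite{YChoi}. Kazhdan projections show that the first assertion fails for general groups.

To prove Theorem \ref{main-theorem}(i), we use the positive definite functions $w^{|h|}$, $0\leq w\leq 1$, on a free subgroup \cite{Haagerup}, and their analogues for walls. This path is familiar from \cite{JV,PySz}, and its induction to larger groups was used for a different purpose in \cite{BOT}. Our observation is that, up to unitary equivalence, a projection can be approximated by elements of the group ring so quickly that its values along the path are real analytic in $w$. If the projection is killed by the regular representation, then all Taylor coefficients at $w=0$ vanish.

For Theorem \ref{haagerup-theorem}, a fixed point argument produces a state that is large on a given projection and has summable coefficients. Theorem \ref{main-theorem}(iii) combines a tensor power argument with the Gaussian construction. Theorem \ref{amenable-theorem} is an application of the $\ell^1$ Bass conjecture, proved for amenable groups by Berrick, Chatterji and Mislin \cite{BCM}.

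We do not settle Conjecture \ref{conjecture} in full. Theorem \ref{amenable-theorem} does not cover all elementary amenable groups, and it gives no obstruction for periodic groups. Theorem \ref{main-theorem} leaves out, for example, infinite groups with property (T) all of whose proper subgroups are amenable.

Groups are discrete and need not be countable. The identity element is $e$, and it counts as a torsion element. Wreath products are restricted. A \emph{character} of $G$ is the restriction to $G$ of a tracial state on $C^*(G)$. A unitary representation of $G$ and its extension to $C^*(G)$ are denoted by the same letter. Ideals are closed and two-sided.

\section{Polynomial approximation of projections and real rank zero}
A unital $C^*$-algebra has \emph{real rank zero} if the self-adjoint elements with finite spectrum are dense among all self-adjoint elements. We need three consequences \cite{BP}: the projections span a dense subspace, every quotient has real rank zero, and every ideal has an approximate unit consisting of projections.

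The first Lemma says that projections can be approximated with exponentially small error at an exponential cost.

\begin{lemma}\label{lemma_approx}
Let $A$ be a unital $C^*$-algebra and let $A_0$ be a dense unital $*$-subalgebra, equipped with a submultiplicative norm $\|\cdot\|_1$. Every projection $p\in A$ is unitarily equivalent to a projection $q$ for which there are $L\geq 1$ and $a_k\in A_0$ with
$$\|q-a_k\|\leq (\sqrt3/2)^k \quad\text{and}\quad \|a_k\|_1\leq L^k \qquad\text{for every } k\geq 1.$$
\end{lemma}
\begin{proof}
Choose $b\in A_0$ with $\|b\|\leq 1$ and $\|b-p\|\leq 1/8$, and set $a=b^*b$. Then $0\leq a\leq 1$ and $\|a-p\|\leq 1/4$, so the spectrum of $a$ lies in $[0,1/4]\cup[3/4,1]$. Let $q$ be the spectral projection of $a$ for $[3/4,1]$. Because $\|p-q\|\leq 1/2$, the projections $p$ and $q$ are unitarily equivalent. Consider the polynomials
$$P_k(t)=\sum_{j>k/2}\binom{k}{j}t^j(1-t)^{k-j}.$$
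If $0\leq t\leq 1/4$ and $j\geq k/2$, then $t^j(1-t)^{k-j}\leq (t(1-t))^{k/2}\leq(\sqrt3/4)^k$. Hence $0\leq P_k\leq(\sqrt3/2)^k$ on $[0,1/4]$. In the same way, $0\leq 1-P_k\leq (\sqrt3/2)^k$ on $[3/4,1]$. So $a_k=P_k(a)$ satisfies the first inequality. The binomial theorem gives $\|a_k\|_1\leq(\|a\|_1+\|1-a\|_1)^k$, which is the second.
\end{proof}

The next Lemma is a form of Bernstein's principle that exponentially fast approximation implies analyticity.

\begin{lemma}\label{lemma_analytic}
Let $F:[0,1]\rightarrow\C$ be continuous and let $(f_k)$ be a sequence of complex polynomials. Assume that there are $C>0$, $L\geq 1$ and $0<r<1$ such that
\begin{enumerate}[label=\roman*.]
\item $|f_k(z)|\leq CL^k$ whenever $|z|\leq 1$;
\item $|F(w)-f_k(w)|\leq Cr^k$ whenever $0\leq w\leq 1$;
\item for every $m\geq 0$, the coefficient of $z^m$ in $f_k$ tends to $0$ as $k\rightarrow\infty$.
\end{enumerate}
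Then $F=0$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the open unit disc with the slit $[0,1)$ removed, and let $h(z)$ be the harmonic measure of the slit at $z\in\Omega$. Because $\Omega$ is simply connected, all its boundary points are regular. So $h$ becomes continuous on the open disc if we set $h=1$ on the slit. The polynomial $f_{k+1}-f_k$ is bounded by $2CL\cdot L^k$ on the disc and by $2CL\cdot r^k$ on the slit. By the two-constants theorem \cite[\S\S 4.2--4.3]{Ransford},
$$|f_{k+1}(z)-f_k(z)|\leq 2CL\,\big(r^{h(z)}L^{1-h(z)}\big)^k \qquad\text{for } |z|<1.$$
Fix $r'\in(r,1)$. The set $U$ of points of the open disc at which $r^hL^{1-h}<r'$ is open and contains $[0,1)$. On $U$, the sequence $(f_k)$ converges uniformly to a holomorphic function $f$. By (iii), all Taylor coefficients of $f$ at $0$ vanish. Thus $f=0$ on the component of $U$ that contains $[0,1)$. By (ii), $F=f$ on $[0,1)$, and continuity gives $F(1)=0$ as well.
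\end{proof}

\section{Basics on walls, representations and radicals}\label{sec_groups}
All positive definite functions will be normalized, that is, $\phi(e)=1$. A positive definite function on a subgroup of $G$ remains positive definite when it is extended by zero to $G$. The group $G$ has the \emph{Haagerup property} if the constant function $1$ is a pointwise limit of positive definite functions that vanish at infinity \cite{CCJJV}.

A \emph{space with walls} is a set $X$ with a family of partitions of $X$ into two pieces, called walls, such that the number $d(x,y)$ of walls separating any two points $x,y$ is finite. Let a group $H$ act on $X$ preserving the family of walls. Fix $x_0\in X$ and set
\begin{equation}\label{theta}
\theta(h)=d(x_0,hx_0)\in\{0,1,2,\dots\}.
\end{equation}
The action is \emph{proper} if every level set of $\theta$ is finite. For example, a free group of finite rank acts properly on the vertices of its Cayley tree, with one wall for each edge, and $\theta$ is then the word length. Any metrically proper action on a CAT(0) cube complex gives another example.

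If $\xi_x$ is the indicator function of the set of walls separating $x$ from $x_0$, then $d(x,y)=\|\xi_x-\xi_y\|_2^2$. So, by Schoenberg's theorem \cite[App. C]{BHV}, the function $w^{\theta}$ is positive definite on $H$ for $0<w\leq 1$. Taking a limit, the same holds for $w=0$, with the convention $0^0=1$.

Let $\rho$ be an orthogonal representation of $G$ on a real Hilbert space, with complexification $\rho_{\C}$. We call $\rho$ \emph{non-amenable} if $\rho_{\C}\otimes\pi$ has no almost invariant unit vectors, for every unitary representation $\pi$ of $G$ (see \cite{Bekka}). By Fell's absorption principle, this holds if the restriction of $\rho$ to some non-amenable subgroup is a multiple of the regular representation of that subgroup. A \emph{cocycle} for $\rho$ is a map $b$ with $b(gh)=b(g)+\rho(g)b(h)$. We have $H^1(G,\rho)=0$ if and only if every cocycle is bounded \cite[Prop. 2.2.9]{BHV}.

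Every group $G$ has a largest locally finite normal subgroup $\Lambda(G)$ and a largest locally nilpotent normal subgroup $R(G)$, the Hirsch--Plotkin radical. Both are characteristic, and $\Lambda(G/\Lambda(G))$ is trivial. In a locally nilpotent group, the torsion elements form a locally finite subgroup. See \cite[\S\S 12.1, 14.3]{Robinson} for these facts.

\begin{definition}
A group is \emph{generalized radical} if each of its non-trivial quotients has a non-trivial normal subgroup that is locally finite or locally nilpotent.
\end{definition}

A group with a finite series of normal subgroups, each factor being locally finite or locally nilpotent, is generalized radical. Indeed, in a non-trivial quotient one takes the first non-trivial image of a term of the series. This applies to virtually solvable groups. It also applies to elementary amenable groups $H$ of finite Hirsch length, since $H/\Lambda(H)$ is virtually solvable by \cite{HL}.

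\section{Basics on crossed products and multipliers}
The arguments of the next two sections allow coefficients. We refer to \cite{BO} for the standard facts below.

Let $G$ act on a unital $C^*$-algebra $D$. The full crossed product $D\rtimes G$ contains the dense $*$-subalgebra $D[G]$ of finite sums $x=\sum_g \widehat{x}(g)g$ with $\widehat{x}(g)\in D$. On $D[G]$ we have the submultiplicative norm $\|x\|_1=\sum_g\|\widehat{x}(g)\|$. Each coefficient map $x\mapsto\widehat{x}(g)$ extends to a contraction $D\rtimes G\rightarrow D$. Let $J(D,G)$ be the kernel of the map from $D\rtimes G$ onto the reduced crossed product. Because the conditional expectation of the reduced crossed product onto $D$ is faithful,
\begin{equation}\label{kernel}
J(D,G)=\{x\in D\rtimes G \;:\; \widehat{x}(g)=0 \text{ for every } g\in G\}.
\end{equation}
For $D=M_n(\C)$ with the trivial action we get $D\rtimes G=M_n(C^*(G))$. We write $J(G)=J(\C,G)$. This ideal is zero if and only if $G$ is amenable. If $H\leq G$, then $C^*(H)$ is a subalgebra of $C^*(G)$, and $J(H)\subset J(G)$ by \eqref{kernel}.

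Let $\phi(g)=\langle\sigma(g)\xi,\xi\rangle$ be a positive definite function. The rule $dg\mapsto\phi(g)dg$ extends to a unital, completely positive map $M_\phi$ on $D\rtimes G$. Indeed, let $\pi$ be a representation of $D\rtimes G$, let $\pi\otimes\sigma$ be the representation $dg\mapsto\pi(dg)\otimes\sigma(g)$, and let $V$ be the isometry $\eta\mapsto\eta\otimes\xi$. Then
\begin{equation}\label{compression}
\pi(M_\phi(x))=V^*(\pi\otimes\sigma)(x)V.
\end{equation}
Since these maps are contractions and $D[G]$ is dense,
\begin{equation}\label{continuity}
\phi_i\rightarrow\phi \text{ pointwise}\quad\Longrightarrow\quad \|M_{\phi_i}(x)-M_\phi(x)\|\rightarrow 0 \text{ for every } x\in D\rtimes G.
\end{equation}
When $\phi$ is the indicator function of a subgroup $H$, we write $E_H$ for $M_\phi$. This map is the identity on the closure of $D[H]$.

\begin{lemma}\label{lemma_tensor}
Let $p\in C^*(G)$ be a projection, and let $\phi$ and $\sigma$ be as above, with $\|M_\phi(p)-p\|<1$. If $\pi$ is a unitary representation of $G$ with $\pi(p)\neq 0$, then $(\pi\otimes\sigma^{\otimes k})(p)\neq 0$ for every $k\geq 1$.
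\end{lemma}
\begin{proof}
Because $\pi(p)$ is a non-zero projection, it has norm $1$. Hence $\pi(M_\phi(p))\neq 0$, and \eqref{compression} gives $(\pi\otimes\sigma)(p)\neq 0$. Now replace $\pi$ by $\pi\otimes\sigma$ and repeat.
\end{proof}

\section{Groups with a subgroup that acts properly on a space with walls}
The following Proposition says that the projections killed by the regular representation cannot be detected by such a subgroup. Nothing is assumed about the way the subgroup sits in $G$.

\begin{proposition}\label{prop_walls}
Let $G$ act on a unital $C^*$-algebra $D$, and let $H\leq G$ act properly on a space with walls. Then $E_H$ vanishes on the ideal of $D\rtimes G$ generated by the projections of $J(D,G)$.
\end{proposition}
\begin{proof}
Let $p\in J(D,G)$ be a projection. Apply Lemma \ref{lemma_approx} with $A_0=D[G]$ to get $q$, $L$ and $(a_k)$. The projections $p$ and $q$ generate the same ideal. So it is enough to show that $\omega(E_H(xqy))=0$ for all $x,y\in D[G]$ and every linear functional $\omega$ of norm at most $1$ on $D\rtimes G$. Set $b=xqy\in J(D,G)$ and $b_k=xa_ky\in D[G]$. There is $C>0$ such that
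$$\|b-b_k\|\leq C(\sqrt3/2)^k\quad\text{and}\quad\|b_k\|_1\leq CL^k\qquad\text{for every } k.$$

Let $\theta$ be as in \eqref{theta}. For $w\in[0,1]$, let $\phi_w$ be the positive definite function on $G$ that equals $w^\theta$ on $H$ and $0$ elsewhere. Define
$$F(w)=\omega(M_{\phi_w}(b)),\qquad f_k(z)=\sum_{h\in H}z^{\theta(h)}\,\omega\big(\widehat{b_k}(h)h\big).$$
The function $F$ is continuous by \eqref{continuity}. Each $f_k$ is a polynomial, because the sum is finite and $\theta$ takes non-negative integer values.

We check the hypotheses of Lemma \ref{lemma_analytic}. For $|z|\leq 1$ we have $|f_k(z)|\leq\|b_k\|_1$, which gives (i). For $w\in[0,1]$ we have $f_k(w)=\omega(M_{\phi_w}(b_k))$, so $|F(w)-f_k(w)|\leq\|b-b_k\|$, which gives (ii). The coefficient of $z^m$ in $f_k$ has absolute value at most
$$\sum_{h\in H,\ \theta(h)=m}\|\widehat{b_k}(h)\|.$$
By properness, this sum runs over a finite set that does not depend on $k$. By \eqref{kernel}, $\widehat{b_k}(h)\rightarrow\widehat{b}(h)=0$ for each $h$. This gives (iii).

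Therefore $F=0$. In particular $\omega(E_H(b))=F(1)=0$.
\end{proof}

\begin{corollary}\label{cor_walls}
Assume that $J(G)$ is generated, as an ideal, by its projections. Then every subgroup of $G$ that acts properly on a space with walls is amenable.
\end{corollary}
\begin{proof}
Let $H$ be such a subgroup. By Proposition \ref{prop_walls}, $E_H$ vanishes on $J(G)$. But $E_H$ is the identity on $J(H)\subset J(G)$. Hence $J(H)=0$.
\end{proof}

\begin{example}
Let $G$ be the free product of all finite cyclic groups. By \cite{DR}, $C^*_r(G)$ has real rank zero. Since $G$ contains $F_2$, the ideal $J(G)$ is not even generated by its projections. The latter conclusion also holds for $SL(\infty,\Z)$, for Thompson's groups $T$ and $V$, and for every group that contains one of them.
\end{example}

\section{Projections and the Haagerup property}
For a group with the Haagerup property there need not be an integer-valued function like $\theta$, so a different argument is needed. We construct an eigenstate of a completely positive map, as in the fixed point proof of the Perron--Frobenius theorem. The eigenvalue equation then forces rapid decay, much as a confining potential does for a Schr\"odinger operator.

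\begin{proposition}\label{prop_haagerup}
Let $G$ have the Haagerup property and act on a unital $C^*$-algebra $D$. Then $J(D,G)$ contains no non-zero projection.
\end{proposition}
\begin{proof}
Let $p\in D\rtimes G$ be a non-zero projection. We will find a state that vanishes on $J(D,G)$ but not on $p$.

Choose $a=a^*\in D[G]$ with $\|a\|\leq 1$ and $\|a-p\|\leq 1/20$. By \eqref{continuity}, there is a positive definite function $\phi$, vanishing at infinity, with $\|M_\phi(p)-p\|\leq 1/20$. Define a completely positive map on $D\rtimes G$ by
$$\Phi(x)=M_\phi(axa).$$
We have $\|apa-p\|\leq 2/20$ and $a(1-p)a=(a-p)(1-p)(a-p)$. Therefore
$$\|\Phi(p)-p\|\leq\frac{3}{20},\qquad \|\Phi(1-p)\|\leq\frac{1}{400}.$$
Let $K$ be the set of states $\omega$ on $D\rtimes G$ with $\omega(p)\geq 1/2$. It is convex and weak$^*$-compact, and it is non-empty because $p\neq 0$. For $\omega\in K$,
$$\omega(\Phi(p))\geq\frac{7}{20}>\omega(\Phi(1-p))\geq 0.$$
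Thus $\omega\mapsto(\omega\circ\Phi)/\omega(\Phi(1))$ is a well-defined, continuous map of $K$ into itself. By the Schauder--Tychonoff theorem it has a fixed point. So there are $\omega\in K$ and $c\geq 1/4$ with
\begin{equation}\label{eigenstate}
\omega\circ\Phi=c\,\omega.
\end{equation}

For $g\in G$, set $u(g)=\sup\{|\omega(dg)| : d\in D,\ \|d\|\leq 1\}$, so that $u(g)\leq 1$. We claim that $u$ is summable. Let $S$ be a finite symmetric set that contains $e$ and the support of $a$. If $\|d\|\leq 1$, then
$$a(dg)a=\sum_{s,t\in S}d_{s,t}\,sgt\qquad\text{for some } d_{s,t}\in D \text{ with } \|d_{s,t}\|\leq\|\widehat{a}(s)\|\,\|\widehat{a}(t)\|.$$
Evaluating \eqref{eigenstate} at $dg$, we get
$$u(g)\leq 4\|a\|_1^2\,\max_{s,t\in S}|\phi(sgt)|\,u(sgt).$$
Set $\eta=1/(2|S|^2)$. Because $\phi$ vanishes at infinity, there is a finite set $B\subset G$ such that
\begin{equation}\label{decay}
u(g)\leq\eta\,\max_{s,t\in S}u(sgt)\qquad\text{for every } g\notin B.
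\end{equation}
The sets $B_k=S^kBS^k$, $k\geq 0$, are increasing. If $k\geq 1$ and $g\notin B_k$, then $g\notin B$ and $sgt\notin B_{k-1}$ for all $s,t\in S$. So \eqref{decay} and induction on $k$ show that $u(g)\leq\eta^{k+1}$ for every $g\notin B_k$. In particular $u$ vanishes outside $\bigcup_k B_k$, and
$$\sum_{g\in G}u(g)\leq\sum_{k\geq 0}|B_k|\,\eta^k\leq|B|\sum_{k\geq 0}(|S|^2\eta)^k=2|B|.$$
This proves the claim.

It follows that $x\mapsto\sum_g\omega(\widehat{x}(g)g)$ is a bounded functional on $D\rtimes G$. It agrees with $\omega$ on $D[G]$, hence everywhere. By \eqref{kernel}, $\omega$ vanishes on $J(D,G)$. Since $\omega(p)\geq 1/2$, we conclude that $p\notin J(D,G)$.
\end{proof}

\textbf{Proof of Theorem \ref{haagerup-theorem}.} The first assertion is Proposition \ref{prop_haagerup} with $D=M_n(\C)$. Let $v\in M_n(C^*(G))$ be an isometry. Its image in $M_n(C^*_r(G))$ is unitary, because that algebra has a faithful trace. So the projection $1-vv^*$ lies in the kernel, and therefore it is zero. Thus $C^*(G)$ is stably finite.

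Now let $G$ be torsion free and let $p\in C^*(G)$ be a projection. Since $p$ lies in the $C^*$-algebra of a countable subgroup, we may assume that $G$ is countable. Then $G$ satisfies the Baum--Connes conjecture \cite{HK}, so $0$ and $1$ are the only projections in $C^*_r(G)$ \cite[\S 6.3]{Valette}. Hence $p$ or $1-p$ lies in $J(G)$, and so $p=0$ or $p=1$. \qed

\section{Cocycles and the main result}
We recall the Gaussian construction \cite[App. A.7]{BHV}, \cite{PS}. To a real Hilbert space $\KK$ it associates a probability space $(X,\mu)$ and functions $W(\xi)\in L^\infty(X)$ of modulus one, for $\xi\in\KK$. These span a dense subspace of $L^2(X)$ and satisfy
$$W(\xi+\eta)=W(\xi)W(\eta),\qquad \int W(\xi)\,d\mu=\exp(-\|\xi\|^2/2).$$
Direct sums of Hilbert spaces correspond to products of probability spaces. An orthogonal representation $\rho'$ of $G$ on $\KK$ induces a measure preserving action $\sigma$, with $\sigma_g(W(\xi))=W(\rho'(g)\xi)$. The restriction of $\sigma$ to $L^2(X)\ominus\C 1$ is the direct sum of the symmetric tensor powers of $\rho'_{\C}$ of degree at least one.

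Twisting $\sigma$ by a cocycle is a standard device (see \cite{PS,AIM}). The last part of the next proof follows the known argument that coboundaries form a closed set for a strongly ergodic action \cite{Schmidt}.

\begin{proposition}\label{prop_cocycles}
Assume that $C^*(G)$ has real rank zero, and let $\rho$ be a non-amenable orthogonal representation of $G$ on $\HH$. Then every cocycle $b$ for $\rho$ is bounded.
\end{proposition}
\begin{proof}
Apply the Gaussian construction to $\KK=\HH\otimes\ell^2(\N,\R)$ and $\rho'=\rho\otimes 1$. Fix a unit vector $v\in\ell^2(\N,\R)$. For $t>0$ define a unitary representation of $G$ on $L^2(X)$ by
$$\pi_t(g)f=W(b(g)\otimes tv)\,\sigma_g(f).$$
The representation $\pi_s\otimes\pi_t$ is obtained in the same way from the vector $(sv,tv)$ in $\ell^2(\N,\R)\oplus\ell^2(\N,\R)$. Some orthogonal map of this space onto $\ell^2(\N,\R)$ sends that vector to $\sqrt{s^2+t^2}\,v$. Hence $\pi_s\otimes\pi_t\cong\pi_{\sqrt{s^2+t^2}}$, and so
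\begin{equation}\label{divisible}
\pi_1\cong(\pi_{1/\sqrt k})^{\otimes k}\qquad\text{for every } k\geq 1.
\end{equation}

We first show that $\pi_1$ has almost invariant vectors. Let $S\subset G$ be finite and let $\varepsilon>0$. The kernel of the trivial representation of $C^*(G)$ contains the elements $s-1$ and has an approximate unit of projections. Taking the complement of one of these, we get a projection $p$ that is non-zero in the trivial representation and satisfies $\|sp-p\|<\varepsilon$ for every $s\in S$. The functions
$$\phi_t(g)=\langle\pi_t(g)1,1\rangle=\exp(-t^2\|b(g)\|^2/2)$$
tend pointwise to $1$ as $t\rightarrow 0$. So $\|M_{\phi_t}(p)-p\|<1$ when $t=1/\sqrt k$ and $k$ is large. Lemma \ref{lemma_tensor}, applied to the trivial representation, and \eqref{divisible} give $\pi_1(p)\neq 0$. Any unit vector in the range of $\pi_1(p)$ is moved by less than $\varepsilon$ by each element of $S$.

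Next we show that $\pi_1$ has a non-zero invariant vector. The restriction of $\sigma$ to $L^2(X)\ominus\C1$ is contained in a representation of the form $\rho_{\C}\otimes\pi$, so it has no almost invariant vectors. Thus there are a finite set $S_0\subset G$ and $\kappa>0$ with
\begin{equation}\label{gap}
\Big\|f-\int f\,d\mu\Big\|_2\leq\kappa\,\max_{s\in S_0}\|\sigma_s(f)-f\|_2\qquad\text{for every } f\in L^2(X).
\end{equation}
Let $(f_i)$ be a net of almost invariant unit vectors for $\pi_1$. Since $|\pi_1(g)f|=\sigma_g(|f|)$, the unit vectors $|f_i|$ are almost invariant for $\sigma$. By \eqref{gap}, $|f_i|\rightarrow 1$ in $L^2(X)$. Writing $f_i=u_i|f_i|$ with $|u_i|=1$, we obtain $\|f_i-u_i\|_2\rightarrow 0$. So the $u_i$ are also almost invariant for $\pi_1$.

We have $\sigma_g(u_i\overline{u_j})=(\pi_1(g)u_i)\,\overline{\pi_1(g)u_j}$, and therefore
$$\|\sigma_g(u_i\overline{u_j})-u_i\overline{u_j}\|_2\leq\|\pi_1(g)u_i-u_i\|_2+\|\pi_1(g)u_j-u_j\|_2.$$
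By \eqref{gap} again, $|\langle u_i,u_j\rangle|\geq 1/2$ for all sufficiently large $i$ and $j$. Consequently a weak cluster point of $(u_i)$ is a non-zero vector, and it is invariant under $\pi_1$.

Finally, suppose that $\|b(g_n)\|\rightarrow\infty$ for some sequence $(g_n)$. For all $\xi,\eta\in\KK$,
$$\langle\pi_1(g_n)W(\xi),W(\eta)\rangle=\exp\big(-\tfrac12\|b(g_n)\otimes v+\rho'(g_n)\xi-\eta\|^2\big)\rightarrow 0.$$
So $\pi_1(g_n)\rightarrow 0$ weakly, which contradicts the existence of a non-zero invariant vector.
\end{proof}

\textbf{Proof of Theorem \ref{main-theorem}.} The ideal $J(G)$ has an approximate unit of projections, so Corollary \ref{cor_walls} applies. Every non-abelian free group contains $F_2$, which is non-amenable and acts properly on a space with walls. This proves (i).

Let $Q$ be a quotient of $G$ with the Haagerup property. Then $C^*(Q)$ is a quotient of $C^*(G)$, so it has real rank zero. Thus $J(Q)$ has an approximate unit of projections, and they are all zero by Proposition \ref{prop_haagerup}. Hence $J(Q)=0$ and $Q$ is amenable, which proves (ii). Part (iii) is Proposition \ref{prop_cocycles}. \qed

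\section{Amenable groups with normal subgroups of arbitrary Hirsch length}
For an amenable group the ideal $J(G)$ is zero, and we use traces instead. We need two results about a countable amenable group $G$.
\begin{itemize}
\item The map $K_0(\ell^1(G))\rightarrow K_0(C^*(G))$ is surjective. Indeed, the Baum--Connes assembly map is an isomorphism \cite{HK}, and it factors through $K_0(\ell^1(G))$ \cite{Lafforgue}.
\item $G$ satisfies the $\ell^1$ Bass conjecture \cite{BCM}. In particular, if $f\in M_n(\ell^1(G))$ is an idempotent and $C$ is a conjugacy class of elements of infinite order, then $\sum_{g\in C}\sum_i f_{ii}(g)=0$.
\end{itemize}

\begin{proposition}\label{prop_traces}
Let $G$ be amenable, and let $\omega$ be a bounded tracial functional on $C^*(G)$ that vanishes on every torsion element of $G$. Then $\omega$ vanishes on every projection. In particular, if $C^*(G)$ has real rank zero, then $\omega=0$.
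\end{proposition}
\begin{proof}
Each projection lies in the $C^*$-algebra of a countable subgroup, so for the first assertion we may assume that $G$ is countable. The functional $\omega$ induces a homomorphism $\omega_*:K_0(C^*(G))\rightarrow\C$. It takes a constant value $\omega(C)$ on each conjugacy class $C$. For an idempotent $f\in M_n(\ell^1(G))$, absolute convergence gives
$$\omega_*[f]=\sum_C\omega(C)\sum_{g\in C}\sum_i f_{ii}(g).$$
If $C$ consists of torsion elements, then $\omega(C)=0$. Otherwise the inner sum is zero. Hence $\omega_*[f]=0$. These classes generate $K_0(C^*(G))$, so $\omega_*=0$. The last assertion follows because, under real rank zero, the projections span a dense subspace.
\end{proof}

\textbf{Proof of Theorem \ref{amenable-theorem}.} Part (i) is Proposition \ref{prop_traces}, applied to the difference of the two characters.

For (ii), let $N\trianglelefteq G$ and let $N_0$ be the subgroup generated by the torsion elements of $N$. Then $N_0\trianglelefteq G$. The indicator functions of $N$ and $N_0$ are characters of $G$, and they agree on torsion elements. So $N=N_0$. Now let $N$ have finite index and let $g\in G$. The indicator function of the conjugacy class of $gN$ in the finite group $G/N$ defines a non-zero bounded tracial functional on $C^*(G)$. By Proposition \ref{prop_traces}, it is non-zero at some torsion element. A conjugate of that element lies in $gN$.

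For (iii), let $H$ be a generalized radical subnormal subgroup of $G$. It is enough to show that the image of $H$ in $G/\Lambda(G)$ is trivial. All the hypotheses pass to this quotient, so we may assume that $\Lambda(G)$ is trivial. By (ii), the locally nilpotent group $R(G)$ is generated by torsion elements. Hence it is locally finite, and so it is trivial too. If $K\trianglelefteq G$, then $\Lambda(K)$ and $R(K)$ are characteristic in $K$, hence normal in $G$, hence trivial. Repeating this along a subnormal chain from $G$ to $H$, we find that $\Lambda(H)$ and $R(H)$ are trivial. Because $H$ is generalized radical, $H$ is trivial. \qed

\medskip

\textbf{Proof of Corollary \ref{cor_classes}.} If $G$ is locally finite, then $C^*(G)$ is an inductive limit of finite dimensional algebras and has real rank zero. Conversely, let $G$ be linear and let $C^*(G)$ have real rank zero. By Theorem \ref{main-theorem}(i), $G$ has no non-abelian free subgroup. By the Tits alternative \cite[Thms. 1, 2]{Tits}, it has a solvable normal subgroup with locally finite quotient. So $G$ is amenable and generalized radical, and Theorem \ref{amenable-theorem}(iii) shows that it is locally finite.

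Let $G$ be countable with non-zero first $\ell^2$-Betti number. Then $G$ is non-amenable \cite{CG} and $H^1(G,\ell^2(G))\neq 0$ \cite{PT}. The regular representation of $G$ is non-amenable, so Theorem \ref{main-theorem}(iii) shows that $C^*(G)$ does not have real rank zero.

Let $G=A\wr H$ with $A$ non-trivial and $H$ non-amenable. Let $\rho$ be the representation on $\HH=\bigoplus_{h\in H}\ell^2(A,\R)$ in which $\bigoplus_H A$ acts coordinatewise by the regular representation and $H$ permutes the coordinates. Its restriction to $H$ is a multiple of the regular representation, so $\rho$ is non-amenable. Let $\xi$ be the element of $\prod_{h\in H}\ell^2(A,\R)$ with every coordinate equal to $\delta_e$. Then $b(g)=g\xi-\xi$ defines a cocycle with values in $\HH$. For $a\in\bigoplus_H A$ we have $\|b(a)\|^2=2\,|\mathrm{supp}(a)|$, so $b$ is unbounded. Again Theorem \ref{main-theorem}(iii) applies. \qed

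\medskip

We finish with two families of amenable groups to which Theorem \ref{amenable-theorem} applies.

\begin{example}
Let $H$ be any amenable group, acting in any way on a non-zero torsion free abelian group $N$. By Theorem \ref{amenable-theorem}(ii), $C^*(N\rtimes H)$ does not have real rank zero. For $N$ of finite rank this was proved in \cite{Mou}. Here $N$ may be, for instance, the augmentation ideal of $\Z[H]$ with $H$ infinite.
\end{example}

\begin{example}
Let $G$ be a finitely generated amenable group of automorphisms of the binary rooted tree, and assume that some $g\in G$ is transitive on every level. Iterated monodromy groups of post-critically finite quadratic polynomials are of this kind \cite{Nek,BKN}. The signs of the permutations induced on the levels $n\geq 1$ define a homomorphism from $G$ to a product of copies of $\{\pm1\}$. Its kernel $N$ has finite index, because $G$ is finitely generated.

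An automorphism that acts as one cycle on a level acts on the next level either as one cycle, which is odd, or as two cycles of equal length, which is even. Hence an automorphism is transitive on all levels exactly when all its signs are $-1$. So every element of $gN$ is transitive on all levels and has infinite order. By Theorem \ref{amenable-theorem}(ii), $C^*(G)$ does not have real rank zero.
\end{example}

\end{document}
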